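# Homogenization time, molar volumes and fragility of non-stoichiometric chalcogenides – when super-strong melts are a bottleneck

Claude

*Autonomous unpublished manuscript*

The slow convergence of the molar volume ($V_m$) and fragility index ($m$) of Ge-Se batches has been attributed to a diffusion bottleneck at super-strong compositions. We determine the homogenization time of a stratified melt for an arbitrary diffusivity $D(x)$, through upper and lower bounds with universal constants. A low-diffusivity window can arrest homogenization only if the batch composition lies inside it. For batches with 10% and 15% Ge, the window at 21.5–23% lengthens the process by at most 14% and 24%, however small its diffusivity. We also obtain bounds for stirred melts and the law relating the mean values of $V_m$ and $m$ to their variances. Compositional interfaces are shown to occupy too little volume to explain low values of $V_m$. The results are proved for Fickian interdiffusion in a single-phase melt.

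## 1 Introduction

Molar volume measures how efficiently a glass network fills space. The fragility index,

$$m=\left.\frac{d\log_{10}\tau}{d(T_g/T)}\right|_{T=T_g},\tag{1}$$

measures how steeply the relaxation time $\tau$ of its melt grows on cooling. Both are used to locate the Intermediate Phase (IP) of $\mathrm{Ge}_x\mathrm{Se}_{100-x}$, and reported values differ between laboratories.

Bhageria et al. [1] followed batches at $x=10\%$ and $15\%$, which homogenized in 6 and 17 days. The mean $V_m$ rose, the mean $m$ (followed at 10%) fell, and the variances shrank. They ascribed the drift to compact interfacial regions. They ascribed its slowness to super-strong melts at $21.5\%<x<23\%$, within a broader strong range $20\%<x<26\%$. Gunasekera et al. [2] estimated that diffusivity drops by a factor $10^2$–$10^3$ near 22%. Ravindren et al. [3] extended the argument to As-Se and concluded that rocking helps little.

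Lucas et al. [4,5] later found rocked Ge-Se glasses to be homogeneous, with the same properties as glasses reacted statically for 192 h. They supported this with a diffusion length estimated from viscosity.

To our knowledge, the time estimates on both sides use one value of $D$ at a time. A reacting melt contains many compositions at once, so such estimates cannot say which diffusivities control it. Here we answer that question for every $D(x)$. Our main results are a two-sided law for the homogenization time (Theorem 1) and an optimal limit on the slowing caused by a window (Theorem 2).

Several of our tools are classical. The composition average of $D$ governs steady permeation [6]. Exact moment identities for nonlinear diffusion underlie the time lag of Frisch [7] and the mean action time of McNabb and Wake [8,9], and Eq. (7) below is of that type. Those methods give an averaged time scale. Theorem 1 bounds the time to reach a prescribed tolerance, from both sides.

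## 2 Composition profiles as a measure of melt heterogeneity

We start the clock once the batch is a single liquid. In a vertical column of length $L$, with reduced height $0\le\xi\le1$, the Ge content obeys

$$\partial_t x=L^{-2}\partial_\xi^2\Phi(x),\qquad \Phi(x)=\int_0^xD(y)\,dy,\tag{2}$$

with $\partial_\xi x=0$ at both ends. The interdiffusion coefficient $D$ is any smooth positive function on $[0,100]$. No relation to viscosity is assumed.

The initial profile is smooth, non-constant, flat at the ends and non-increasing, since the Ge-rich liquid lies at the bottom [1,2]. Steps in the profile or in $D$ are understood as limits. By standard parabolic theory and the maximum principle [10], the solution is smooth and strictly decreasing in $\xi$ for $t>0$. The bottom composition $x_+(t)$ never rises and the top composition $x_-(t)$ never falls. The batch composition $\bar x=\langle x\rangle$ is conserved, where brackets denote the average over the melt.

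Let $f(y,t)$ be the fraction of the melt with $x>y$. Since $x(\xi)>y$ exactly when $\xi<f(y)$, any weight $\psi$ with primitive $\Psi(\xi)=\int_0^\xi\psi$ satisfies

$$\langle x\psi\rangle=\int\Psi(f)\,dy,\qquad \langle\Phi(x)\psi\rangle=\int D\,\Psi(f)\,dy.\tag{3}$$

We use two measures of heterogeneity. The first is half the mean difference in composition between two random points,

$$s=\tfrac12\langle\langle|x-x'|\rangle\rangle=\int f(1-f)\,dy=\langle(1-2\xi)x\rangle .\tag{4}$$

The second is the amplitude of the fundamental mode,

$$A=2\langle x\cos\pi\xi\rangle=\frac2\pi\int\sin(\pi f)\,dy.\tag{5}$$

Both can be read from a Raman profile. They are nearly proportional: $\pi f(1-f)\le\sin\pi f\le4f(1-f)$ gives $2s\le A\le 8s/\pi$. Bounding $f(1-f)$ on $[x_-,x_+]$ by $f$, by $1-f$ and by $1/4$ gives

$$x_-\le\bar x-s,\qquad x_+\ge\bar x+s,\qquad x_+-x_-\ge4s.\tag{6}$$

Integrating Eq. (2) against $1-2\xi$ and $\cos\pi\xi$, and using Eq. (3), gives two exact rate equations:

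$$\frac{ds}{dt}=-\frac{2}{L^2}\int_{x_-}^{x_+}D\,dy,\tag{7}$$

$$\frac{dA}{dt}=-\kappa A,\qquad \kappa(t)=\frac{\pi^2}{L^2}\,\frac{\int D\sin(\pi f)\,dy}{\int\sin(\pi f)\,dy}.\tag{8}$$

Because the interval $[x_-,x_+]$ only shrinks, Eq. (7) also controls the full spread at any later time $t+t'$:

$$\int_{x_-(t+t')}^{x_+(t+t')}D\,dy\le\frac{L^2s(t)}{2t'}.\tag{9}$$

## 3 Results

### 3.1 Homogenization time

Set $D=0$ outside $[0,100]$. Define the mean diffusivity within $r$ of the batch composition, and an associated time:

$$\bar D(r)=\frac1{2r}\int_{\bar x-r}^{\bar x+r}D\,dy,\qquad \Theta(r_1,r_0)=\frac{L^2}{\pi^2}\int_{r_1}^{r_0}\frac{dr}{r\bar D(r)}.\tag{10}$$

For constant $D$, $\Theta$ is the familiar $(L^2/\pi^2D)\ln(r_0/r_1)$.

**Theorem 1.** *For every $D$ and every initial profile of Section 2, the time $t_h$ in which $s$ falls from $s_0$ to $s_1$ satisfies*

$$\frac{\pi^2}{24}\,\Theta\!\left(\tfrac{10}{3}s_1,\,2s_0\right)\le t_h\le\frac{\pi^2}{4}\,\Theta(s_1,s_0).\tag{11}$$

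*The constant $\pi^2/4$ cannot be lowered.*

Both prefactors are within a factor 2.5 of unity, even if $D$ varies over many decades.

*Proof.* Equations (6) and (7) give $ds/dt\le-4s\bar D(s)/L^2$, which integrates to the upper bound. This inequality approaches equality when $D$ tends to zero outside $[\bar x-s_1,\bar x+s_1]$ with its integral inside held fixed. The constant is therefore optimal.

For the lower bound, let $W(\xi)=\int_0^\xi(x-\bar x)\,d\xi'$. This function is concave, vanishes at both ends, and has $\int_0^1W=s/2$. Put

$$B=\int_{1/3}^{2/3}W\,d\xi,\qquad r=12B.$$

We first compare $r$ with $s$. Let $Y(\xi)=W(\xi)+W(1-\xi)$ and $C=\int_0^{1/3}Y$. Then $B=\int_{1/3}^{1/2}Y$ and $B+C=s/2$. On $[0,\frac12]$, $Y$ is non-decreasing, so $B\ge C/2$. Also $Y/\xi$ is non-increasing, so $B\le5C/4$. Hence

$$2s\le r\le\tfrac{10}3s.\tag{12}$$

Next, concavity gives $W(\xi)\ge\frac32(1-\xi)W(\frac13)$ for $\xi\ge\frac13$, so $B\ge W(\frac13)/4$. It also gives $W'(\frac13)\le3W(\frac13)$. Thus $x(\frac13)\le\bar x+r$, and by reflection $x(\frac23)\ge\bar x-r$.

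Finally, Eq. (2) gives $\partial_tW=L^{-2}\partial_\xi\Phi(x)$, so

$$\frac{dr}{dt}=-\frac{12}{L^2}\int_{x(2/3)}^{x(1/3)}D\,dy\ \ge\ -\frac{24}{L^2}\,r\bar D(r).$$

Integrating, and applying Eq. (12) at the initial and final times, gives the lower bound. ∎

### 3.2 Effect of a super-strong window

Suppose $D\ge D_0$ outside a window $[a,a+w]$, while $D$ is arbitrary inside it. Write $k_0=\pi^2D_0/L^2$ and $d=a-\bar x$. A window below the batch composition is treated by replacing $x$ with $100-x$.

**Theorem 2.**

*(i) Batch outside the window. If $d>0$, then at all times*

$$\kappa(t)\ge k_0\,\frac{d}{d+w},\tag{13}$$

*and this factor is optimal. Any given reduction of $A$ thus takes at most $1+w/d$ times as long as it does with $D\equiv D_0$.*

*(ii) Lifetime of the window. If $d>0$, all compositions $x\ge a$ disappear after a time*

$$t_*\le\frac4{k_0}\ln\frac ad.\tag{14}$$

*If also $D=D_0$ outside the window and $D\le D_0$ inside it, then $A(t)=A(0)e^{-k_0(t-t_d)}$ for $t\ge t_*$, with a fixed delay*

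$$0\le t_d\le\frac4{k_0}\,\frac{w}{d+w}\ln\frac ad.\tag{15}$$

*(iii) Batch at the edge. If $d=0$, then $\langle|x-\bar x|\rangle\le2\bar x\,e^{-k_0t/4}$.*

*(iv) Batch inside the window. Let $\bar x$ lie inside, at distance $\delta$ from the nearer edge, with $0<\delta<s_0$. For $s_1>\delta$,*

$$t_h\le\frac{L^2}{2D_0}\ln\frac{s_0-\delta}{s_1-\delta}.\tag{16}$$

*If $D\le D_w$ within $\delta/2$ of $\bar x$, then for $s_1<3\delta/20$,*

$$t_h\ge\frac{L^2}{24D_w}\ln\frac{3\delta}{20s_1}.\tag{17}$$

So, as the window's diffusivity tends to zero, the time to reach a fine tolerance diverges if and only if the batch lies strictly inside the window.

*Proof.* (i) Fix $y_0$ in the window and put $p=f(y_0)<1$. For $y\le a$ we have $f(y)\ge p$. Since $\sin\pi f$ is concave and vanishes at $f=1$,

$$\sin\pi f(y)\ge\frac{1-f(y)}{1-p}\sin\pi p\ge[1-f(y)]\sin\pi p.$$

Write $(u)_+=\max(u,0)$. Then $\int_0^a(1-f)\,dy=\langle(a-x)_+\rangle\ge d$, and so

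$$\int_0^a\sin(\pi f)\,dy\ge d\,\sin\pi f(y_0).$$

Let $I_{\rm in}$ and $I_{\rm out}$ be the integrals of $\sin\pi f$ inside and outside the window. Averaging over $y_0$ gives $I_{\rm out}\ge(d/w)I_{\rm in}$. By Eq. (8), $\kappa\ge k_0I_{\rm out}/(I_{\rm out}+I_{\rm in})$, which proves Eq. (13).

For optimality, take a step profile with $x=a+w$ on a small fraction $p$ of the column. Then $f=p$ over a composition range of width $(d+w)/(1-p)$. With $D=D_0$ outside the window and $D\to0$ inside, $\kappa(0)\to k_0[1-w(1-p)/(d+w)]$. Now let $p\to0$.

(ii) and (iii). While $x_+\ge a$, let $\xi_a$ be the height at which $x=a$. Put

$$\psi=\sin(\pi\xi/2),\qquad E=\langle(a-x)_+\psi\rangle,\qquad U=\Phi(a)-\Phi(x).$$

On $[\xi_a,1]$ we have $U\ge D_0(a-x)$ and $\partial_\xi U\ge0$. Also $U(\xi_a)=\partial_\xi U(1)=\psi'(1)=0$. Two integrations by parts give

$$L^2\frac{dE}{dt}=\int_{\xi_a}^1\psi\,\partial_\xi^2U\,d\xi=-(\psi\,\partial_\xi U)(\xi_a)-\frac{\pi^2}4\int_{\xi_a}^1U\psi\,d\xi\le-\frac{\pi^2D_0}{4}E.$$

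Initially $E\le2a/\pi$. Both $(a-x)_+$ and $\psi$ are non-decreasing, so Chebyshev's integral inequality gives $E\ge(2/\pi)\langle(a-x)_+\rangle$. Hence, while $x_+\ge a$,

$$d\le\langle(a-x)_+\rangle\le a\,e^{-k_0t/4}.$$

For $d>0$ this proves Eq. (14). For $d=0$ the condition $x_+\ge a$ always holds, and $\langle|x-\bar x|\rangle=2\langle(\bar x-x)_+\rangle$ gives (iii).

Under the extra assumption in (ii), $\kappa\le k_0$ always and $\kappa=k_0$ after $t_*$. Then $t_d=\int_0^{t_*}(1-\kappa/k_0)\,dt$, and Eqs. (13) and (14) give Eq. (15).

(iv) Apply Theorem 1, using $2r\bar D(r)\ge D_0(r-\delta)$ for $\delta<r\le s_0$ and $\bar D(r)\le D_w$ for $r\le\delta/2$. ∎

**Table 1** Upper bounds, rounded up, on the effect of a window of any depth on the batches of Ref. [1].

| Batch | Window | Time ratio, Eq. (13) | Delay $k_0t_d$, Eq. (15) |
|---|---|---|---|
| 10% | 21.5–23% | 1.14 | 0.29 |
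| 15% | 21.5–23% | 1.24 | 0.90 |
| 10% | 20–26% | 1.60 | 1.04 |
| 15% | 20–26% | 2.20 | 3.03 |

### 3.3 Stirred melts

We now drop stratification. Let a connected three-dimensional melt $\Omega(t)$ be carried by any smooth incompressible flow $\mathbf v$. Let $x$ be a smooth solution of

$$\partial_tx+\mathbf v\cdot\nabla x=\nabla\cdot(D\nabla x),$$

with no diffusive flux through the boundary. The flow preserves averages, so any smooth function $P$ obeys

$$\frac{d}{dt}\langle P(x)\rangle=-\langle P''(x)D(x)|\nabla x|^2\rangle.\tag{18}$$

Let $\sigma_x^2$ be the variance of $x$, and $\Sigma(y,t)$ the area of the surface $x=y$ per unit melt volume. Let $\lambda(t)$ be the first nonzero Neumann eigenvalue of $-\nabla^2$ in $\Omega(t)$. A convex melt of diameter $\ell$ has $\lambda\ge\pi^2/\ell^2$ [11].

**Theorem 3.** *(i) For the window of Theorem 2 with $d>0$,*

$$\sigma_x(t)\le\sigma_x(0)\exp\left[-D_0\Big(\frac d{d+w}\Big)^2\int_0^t\lambda\,dt'\right].\tag{19}$$

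*(ii) For any $D$, and for almost every $t$,*

$$\frac{ds}{dt}\le-2\int D(y)\,\Sigma(y,t)^2\,dy.\tag{20}$$

*In particular, if stirring maintains $\Sigma\ge N/L$ for $|y-\bar x|<s(t)$, then $t_h\le(\pi^2/4N^2)\,\Theta(s_1,s_0)$.*

A static column has $\Sigma=1/L$, and Eq. (20) is then the equality (7). The use of squared surface area to bound diffusive flux is due to Nakamura [12] and to Winters and D'Asaro [13].

*Proof.* (i) Put $G(x)=\int_{\bar x}^x\sqrt D\,dy$ and $c=\sqrt{D_0}\,d/(d+w)$. At least a fraction $d/(d+w)$ of any interval with an end at $\bar x$ lies outside the window. Hence $G(x)(x-\bar x)\ge c(x-\bar x)^2$, and $\mathrm{Cov}(G,x)\ge c\sigma_x^2$. By Cauchy–Schwarz, $\mathrm{Var}\,G\ge c^2\sigma_x^2$. Equation (18) and the Poincaré inequality now give

$$\frac{d\sigma_x^2}{dt}=-2\langle|\nabla G|^2\rangle\le-2\lambda c^2\sigma_x^2.$$

(ii) Let $j(y)$ and $\rho(y)$ be the integrals of $|\nabla x|$ and $1/|\nabla x|$ over the surface $x=y$, per unit melt volume. They are defined for almost every $y$, and $j\rho\ge\Sigma^2$ by Cauchy–Schwarz.

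Let $q_\epsilon$ be the absolute value smoothed by a Gaussian of width $\epsilon$, and put $s_\epsilon=\frac12\langle\langle q_\epsilon(x-x')\rangle\rangle$. Integration by parts and the coarea formula give

$$\frac{ds_\epsilon}{dt}=-\langle\langle q_\epsilon''(x-x')D(x)|\nabla x|^2\rangle\rangle\le-\int D\,j\,(q_\epsilon''*\rho)\,dy.$$

The inequality discards the points where $\nabla x'=0$. As $\epsilon\to0$, $s_\epsilon\to s$ and $q_\epsilon''*\rho\to2\rho$ almost everywhere. Integrating over any time interval and applying Fatou's lemma proves Eq. (20). The time bound follows as in Theorem 1. ∎

### 3.4 Molar volumes and fragility

Let $P(x)$ be the smooth composition dependence of $V_m$ or $m$ in homogeneous samples. We assume that a small piece of local composition $x$ returns the value $P(x)$. Denote the variance among pieces by $\sigma_P^2$.

Equation (18) fixes the direction of the drift. The mean rises where $P$ is concave over the compositions present, and falls where it is convex. The signs reported in Ref. [1] are those of a concave $V_m(x)$ and a convex $m(x)$. The next result gives the rates. It rests on dominance of the lowest mode, which is familiar in nonlinear diffusion [14] and has a short proof here.

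**Theorem 4.** *In the static column, put $k=\pi^2D(\bar x)/L^2$. There is a constant $A_\infty>0$ such that, with derivatives taken at $\bar x$,*

$$\langle P\rangle-P(\bar x)=\tfrac14P''A_\infty^2e^{-2kt}+O(e^{-3kt}),\qquad \sigma_P^2=\tfrac12P'^2A_\infty^2e^{-2kt}+O(e^{-3kt}).\tag{21}$$

*If $P'\ne0$, then*

$$\langle P\rangle=P(\bar x)+\frac{P''}{2P'^2}\,\sigma_P^2+O(\sigma_P^3).\tag{22}$$

*If $P'=0$ and $P''\ne0$, then $|\langle P\rangle-P(\bar x)|/\sigma_P\to\sqrt2$.*

*Proof.* Constants here may depend on $D$, $P$ and the initial profile. Since $D$ has a positive minimum, Eq. (8) makes $A$ decay exponentially. By Eq. (9) with fixed $t'$, so does $x_+-x_-$. Equation (8) then shows that $\kappa-k=O(x_+-x_-)$ is integrable, so $Ae^{kt}\to A_\infty>0$. Using Eqs. (9) and (8) again,

$$x_+-x_-=O(e^{-kt}),\qquad A=A_\infty e^{-kt}+O(e^{-2kt}).$$

By Eq. (3), the higher modes $A_n=2\langle x\cos n\pi\xi\rangle$ obey

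$$\frac{dA_n}{dt}=-n^2k(A_n+R_n),\qquad R_n=\frac2{n\pi}\int_{x_-}^{x_+}\Big[\frac{D(y)}{D(\bar x)}-1\Big]\sin(n\pi f)\,dy.$$

There is a constant $K$ with $|R_n|\le Ke^{-2kt}/n$ and $|A_n(0)|\le K/n$. Integrating gives $|A_n|\le3Ke^{-2kt}/n$ for $n\ge2$. By Parseval's identity, $x-\bar x$ differs from $A_\infty e^{-kt}\cos\pi\xi$ by $O(e^{-2kt})$ in root mean square.

Taylor expansion of $P$ now gives Eqs. (21) and (22). If $P'=0$, the leading term of $P(x)-P(\bar x)$ is proportional to $\cos^2\pi\xi$, whose mean is $1/2$ and whose standard deviation is $1/(2\sqrt2)$. ∎

## 4 Discussion

### 4.1 Volume available to interfacial regions

At short reaction times, Ref. [1] found $V_m$ below the band 18.1–18.6 cm³/mol of homogeneous glasses. No average of values in that band can give this result. The proposed explanation was compact material joining domains of different stoichiometry.

The amount of such material can be bounded. Let $\phi_g$ be the fraction of the melt with $|\nabla x|\ge g$. In a static column the total change of composition is at most 100%, so at every instant

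$$\phi_g\le\frac{100\%}{gL}.\tag{23}$$

For any three-dimensional arrangement and any stirring, apply Eq. (18) with $P=x^2$. Since $\sigma_x^2\le\bar x(100-\bar x)$, the average over any time interval $\Delta t$ satisfies

$$\overline{\phi_g}\le\frac{\bar x(100-\bar x)}{2D_{\min}\,g^2\,\Delta t}.\tag{24}$$

Count as interfacial even a gradient as gentle as 1% Ge per 100 nm. Take $L=25$ mm, $\bar x\le15\%$ and $\Delta t=1$ day. Take $D_{\min}=2\times10^{-13}$ m²/s, a thousand times below the value used in Ref. [1]. Both bounds are then at most $4\times10^{-4}$.

Even if these regions collapsed to zero volume on quenching, they would lower $V_m$ by less than 0.01 cm³/mol. The quoted uncertainty is 0.04 cm³/mol [1]. Compositional interfaces inherited from a single-phase melt therefore cannot account for the deficit. Undissolved solids, compositions outside the calibrated range, and changes during or after the quench remain possible causes. We do not identify which one operates.

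### 4.2 Origin of the slow kinetics

A viscous layer appears to be a resistance in series with the rest of the column. Its thickness, however, adjusts to the flux. A composition interval $dy$ carrying flux $J$ occupies a height $D\,dy/J$, so a slow layer becomes proportionally thin. This is why the arithmetic mean of $D$ appears in Eq. (10).

For the batches of Ref. [1], the super-strong window is a small correction (Table 1). At equal column length and equal reduction of $A$, it can make the 15% batch at most 1.24 times slower than the 10% batch. The reported ratio is $17/6\approx2.8$. Within the model, the remainder must come from the starting profiles, the stopping criterion, or variation of $D$ outside the window. Long times as such need no window, since $L=3$ cm and $D=2\times10^{-10}$ m²/s already give $1/k=5.3$ days.

Theorem 2 does support a bottleneck for batches inside a window, and this agrees with the As-Se data [3]. Batches in the strong range took about two weeks. Most fragile batches took under three days, although the Se and As₂Se₃ starting materials lie on opposite sides of that range.

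Equation (7) also lets published profiles constrain $D$. The following is an estimate from approximate values quoted in Ref. [2] for a 23% batch with $L=25$ mm.

- From day 3 onward, the measured compositions lay within 20–26%.
- At about day 3 the upper half was near 22%. Concavity of $W$ gives $s\ge\max W=\langle(\bar x-x)_+\rangle\approx0.5\%$.
- By day 9 the compositions were within 0.25% of $\bar x$, so $s\le0.125\%$ by Eq. (6).

The mean of $D$ over 20–26% must then be at least about $4\times10^{-11}$ m²/s. This is a tenth of the value estimated for Ge-Se melts at 950 °C by Bhosle et al. [15]. A hundredfold reduction from that value cannot extend across the whole IP, although a narrower dip is allowed.

### 4.3 Broader implications

**4.3.1 Rocking.** Diffusive control of the last step does not make stirring ineffective. By Theorem 3, a flow that maintains ten times the static area of the iso-composition surfaces lowers the upper bound on $t_h$ a hundredfold, for every $D(x)$. Slow static homogenization [1,2] is thus compatible with fast homogenization under rocking [4,5]. The area that a particular furnace produces is a hydrodynamic question that we have not addressed.

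**4.3.2 Variance as a test of homogeneity.** Equation (22) makes the variance test of Ref. [1] quantitative. At late times, the mean plotted against the variance approaches a straight line. Its slope is independent of $D$, $L$ and the starting profile, and its intercept is the homogeneous value. The offsets and variances of $V_m$ and $m$ should all decay at the same rate $2k$, provided their coefficients in Eq. (21) are nonzero.

The test needs care at the molar volume minimum in the IP. At a quadratic minimum, the systematic error of the mean exceeds the scatter among pieces by a factor $\sqrt2$, and measuring more pieces does not reduce it.

## 5 Conclusions

For Fickian interdiffusion in a stratified melt, the homogenization time is fixed, up to universal constants in time and tolerance, by the mean of $D$ over intervals centered on the batch composition. A low-diffusivity window can arrest a batch that lies inside it. It slows a batch at distance $d$ by at most a factor $1+w/d$, whatever its depth. The super-strong window therefore cannot be the main cause of the slow kinetics at 10% and 15% Ge.

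The late drift of the mean $V_m$ and $m$, and the decay of their variances, follow from one diffusive mode. The unusually low early values of $V_m$ remain unexplained, but compositional interfaces are too scarce to produce them. These conclusions concern melt homogenization and do not depend on whether the Intermediate Phase exists.
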